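# Collinear and soft gluons at all loop orders: heavy to light decays at large $n_f$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the heavy to light currents of the soft-collinear effective theory to all orders in $\alpha_s$, expanding in the inverse number of light flavors. All Wilson coefficients are obtained in closed form at first order in $1/n_f$. For their running we go to second order, where gluon self-interactions enter. We show that to this order the heavy quark contributes $\gamma^Q=-K/2+(1-\zeta_3)C_AK^2/(4C_F)$ to the anomalous dimension, where $K$ is the light-like cusp anomalous dimension. The same argument establishes, at this order in $1/n_f$ and for any number of loops, the matter dependence of the angle-dependent cusp anomalous dimension conjectured by Grozin et al. We give new terms explicitly at four loops in the matching and at five and six loops in the running.

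## I. Introduction

When a $b$ quark decays to an energetic light quark, the physics below the scale $m_b$ is described by an effective theory of collinear and soft fields [1,2]. Bauer, Fleming, Pirjol and Stewart [1] constructed its heavy to light currents, matched them at one loop, and solved the renormalization group equation that sums their Sudakov logarithms. These Wilson coefficients control the endpoint spectra of inclusive decays and the corrections to form factor relations at large recoil.

The matching has since been carried to two loops [3] and three loops [4]. The anomalous dimension is built from the light-like cusp anomalous dimension $K$, a light quark term $\gamma^q$, and a heavy quark term $\gamma^Q$. The first two belong to massless QCD and are known to four loops [5]. The third follows from the angle-dependent cusp anomalous dimension, which was computed at three loops in Ref. [6] (see also Ref. [7]) and very recently at four loops [8]. To our knowledge, the only analytic results for $\gamma^Q$ beyond four loops concern abelian color structures [9,10].

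Grozin, Henn, Korchemsky and Marquard [6] conjectured that the angle-dependent function depends on the light flavors only through $K$. At four loops this fails for two color structures but holds for the others, two of which are non-abelian [8,11]. The reason for this pattern was described as an open problem in Ref. [10].

In this paper we derive the conjectured relation for the two highest powers of $n_f$ at every loop order. To this accuracy the running of the heavy to light currents is therefore determined by massless QCD. The idea is that the quark triangle equals a Yang–Mills vertex plus an $F^3$ vertex in an auxiliary higher-dimensional space, and that the $F^3$ vertex decouples from a cusp.

We also compute the highest power of $n_f$ in every Wilson coefficient at every loop order, using the bubble chain method of Refs. [12]. The closest earlier work is Ref. [13], where the Borel transforms of the semileptonic and radiative decay spectra were found in four dimensions. We add the $\overline{\rm MS}$ coefficients of the effective theory for all currents and energies, which require the graphs in $d$ dimensions.

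Section II sets up the notation. The matching is done in section III and the running in section IV. Section V gives applications to inclusive and exclusive decays.

## II. The effective theory

The heavy quark has pole mass $m_b$ and velocity $v$. The light quark has momentum $p=(\bar n\cdot P)\,n/2$, where $n^2=0$ and $n\cdot v=1$, and we define $x=\bar n\cdot P/m_b$. In terms of the jet field $\chi$ and heavy quark field $h_v$ of Ref. [1], the currents at leading power are

$$
\begin{aligned}
\bar qb&\to C_1[\bar\chi h_v],\\
\bar q\gamma_\mu b&\to C_3[\bar\chi\gamma^\perp_\mu h_v]+(C_4n_\mu+C_5v_\mu)[\bar\chi h_v],\\
\bar q\,i\sigma_{\mu\nu}b&\to\Big\{(C_9n_\mu+C_{12}v_\mu)[\bar\chi\gamma^\perp_\nu h_v]+C_{11}v_\mu n_\nu[\bar\chi h_v]-(\mu\leftrightarrow\nu)\Big\}+C_{10}\,i\epsilon^\perp_{\mu\nu}[\bar\chi\gamma_5h_v].
\end{aligned}\tag{1}
$$

With an anticommuting $\gamma_5$ the currents of opposite parity have $C_2=C_1$ and $C_{6,7,8}=C_{3,4,5}$.

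At fixed renormalization scale of the QCD current, all coefficients obey $\mu\,dC_i/d\mu=\gamma\,C_i$. We use two known facts about $\gamma$ [7,14]:

$$
\gamma=-K\ln\frac{\mu}{\bar n\cdot P}+\gamma^q+\gamma^Q,\qquad
\Gamma_{\rm cusp}(\varphi)\;\xrightarrow{\ \varphi\to\infty\ }\;K\varphi+2\gamma^Q .\tag{2}
$$

Here $\Gamma_{\rm cusp}(\varphi)$ is the anomalous dimension of a Wilson line whose velocity changes from $v$ to $v'$, with $v\cdot v'=\cosh\varphi$.

We work in $d=4-2\epsilon$ dimensions in the $\overline{\rm MS}$ scheme, with $n_f$ massless flavors and

$$
a=\frac{\alpha_s(\mu)}{4\pi},\qquad t=T_Fn_f\,a .
$$

The expansion in $1/n_f$ is at fixed $t$. Its first order contains the terms $a^Ln_f^{L-1}$ for all $L$, and its second order contains the terms $a^Ln_f^{L-2}$. At first order [9]

$$
K=4C_F\,a\,\kappa(4t/3),\qquad
\kappa(\epsilon)=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\,\Gamma^2(2-\epsilon)\,\Gamma(1-\epsilon)}=\sum_n\kappa_n\epsilon^n .\tag{3}
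$$

## III. Matching the heavy to light currents

At first order in $1/n_f$ we need the one-loop graphs with a chain of quark bubbles in the gluon line. The $k^\mu k^\nu$ part of the chain cancels between the vertex and the wavefunction factors, and the on-shell effective theory graphs are scaleless. It is therefore enough to multiply the Feynman gauge propagator by $(-k^2)^{-u}$.

Set $m_b=1$ and $s=u+\epsilon$. Let $\Gamma_r$ be an antisymmetrized product of $r$ Dirac matrices, so that $\gamma^\alpha\Gamma_r\gamma_\alpha=(-1)^r\omega\,\Gamma_r$ with $\omega=d-2r$. With Feynman parameters $y$ and $w$ for the heavy and light quark, the vertex graph is

$$
-\lambda\,\frac{\Gamma(1+s)}{\Gamma(1+u)}\int_{y+w<1}\!dy\,dw\,(1-y-w)^u\left[\frac{N}{U^{1+s}}-\frac{\omega^2\,\Gamma_r}{2s\,U^{s}}\right],\tag{4}
$$

where $\lambda=g_0^2C_F/(4\pi)^{d/2}$ and $U=y(y+xw)$. Between on-shell spinors the numerator is

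$$
\begin{aligned}
N&=\gamma^\alpha\big[(1-w)\not p-y\not v\big]\,\Gamma_r\,\big[(1-y)\not v-w\not p+1\big]\gamma_\alpha\\
&=N_0\,\Gamma_r+2y\,\Gamma_r\not p+(-1)^r\omega\,y\not v\,\Gamma_r\,(y+w\not p),
\end{aligned}\tag{5}
$$

with $N_0=2x(1-y-w)-2y$. For the structures in Table I this reduces to $N=(N_0+n_1U+n_2xy+n_3y^2)\Gamma_r$.

| $\Gamma_r$ | coefficient | $n_1$ | $n_2$ | $n_3$ |
|---|---|---|---|---|
| $1$ | $C_1$ | $d$ | 0 | 0 |
| $\not e$ | $C_3$ | $d-2$ | 0 | 0 |
| $\not v$ | $C_4+C_5$ | 0 | 2 | $2-d$ |
| $\not v\not e$ | $C_9+C_{12}$ | 0 | 2 | $4-d$ |
| $\not e\not e'$ | $C_{10}$ | $d-4$ | 0 | 0 |
| $\frac12[\not v,\not n]$ | $C_{11}$ | $4-d$ | 0 | 0 |

*Table I. Projections of Eq. (5). The vectors $e$ and $e'$ are orthogonal to $n$, to $v$ and to each other.*

The remaining structures vanish at tree level. The choice $\Gamma_r=\not n$ gives $N=-2(d-2)y^2$ and determines $C_5$. The choice $\not n\not e$ gives $N\propto(d-4)y^2$ and determines $C_{12}$.

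Substituting $y=\rho\tau$ and $w=\rho(1-\tau)$ turns the $\rho$ integrals into beta functions and leaves

$$
I_k=\int_0^1d\tau\,\tau^{k-s}\,[x+(1-x)\tau]^{-1-s}.
$$

Integration by parts gives $(k+1-s)xI_k+(k+1-2s)(1-x)I_{k+1}=1$. Everything is thus expressed through $I\equiv I_0$:

$$
\begin{aligned}
xI_{-1}&=-\frac1s-2(1-x)I,\\
\Psi&\equiv(1-2s)I_1=\frac{1-(1-s)xI}{1-x},\\
\Phi&\equiv(1-2s)[xI+(1-x)I_1]=1-sxI .
\end{aligned}\tag{6}
$$

Expanding in $\bar x=1-x$ gives $\bar xI=\sum_k\bar x^{k+1}(1+s)_k/(1-s)_{k+1}$. This series satisfies $d(\bar xI)/d\bar x=1/x+s(1/\bar x+2/x)\,\bar xI$, so in terms of harmonic polylogarithms

$$
\bar xI=\sum_{n\ge0}s^n\sum_{i_1,\dots,i_n\in\{0,1\}}2^{\,i_1+\dots+i_n}\,H_{i_1,\dots,i_n,1}(\bar x).\tag{7}
$$

We must add $(Z_b-1)/2$ for the heavy quark wavefunction. By the Ward identity, $Z_b-1$ is minus the vertex graph of the heavy to heavy current $\not v$ at zero recoil. That graph is Eq. (4) with $U=\rho^2$ and $N=4(1-\rho)-(d-2)\rho^2$. The total correction is then $-\lambda\,\Gamma(1+s)\Gamma(1-2s)M/\Gamma(2-s-\epsilon)$, where

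$$
\begin{aligned}
M={}&\frac{1+u}{s^2}+\frac{2(1+u)\bar xI}{s}+(n_2x-2)I\\
&+\frac{1}{2-s-\epsilon}\left[\frac{(1+u)(3-2\epsilon)(1-s)}{s}+\Big(n_1-\frac{\omega^2}{2s}\Big)\Phi+n_3\Psi\right].
\end{aligned}\tag{8}
$$

The first term in the bracket comes from $Z_b$. For $C_5$ and $C_{12}$ only the $\Psi$ term is present. At $\epsilon=0$ we find

$$
\begin{aligned}
M_9&=\frac{(1+s)(2+2s-3s^2)}{s^2(2-s)}+\frac{2\bar xI}{s},& M_{10}&=M_{11}=M_9-2xI,\\
M_1&=M_9+2xI-\frac4s,& M_3&=M_9-\frac{2}{2-s}\Big(\frac{1-s}{s}+xI\Big),\\
M_4&=M_9-\frac{2}{2-s}\Big(\frac1s-xI-\Psi\Big),& M_5&=-\frac{4\Psi}{2-s},\qquad M_{12}=0 .
\end{aligned}\tag{9}
$$

It remains to renormalize. Let $\beta_0=-4T_Fn_f/3$ and $b=\beta_0a$. The $L$-loop graph has $s=L\epsilon$. After coupling renormalization each of its $L-1$ bubbles supplies a factor $\hat b\,\Pi(\epsilon)(-\mu^2/k^2)^\epsilon$, where

$$
\hat b=\frac{b}{\epsilon+b},\qquad \Pi(\epsilon)=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)} .
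$$

The sum of all chains is

$$
\frac{C_F}{\beta_0}\sum_{L\ge1}\frac{\hat b^L}{L^2\epsilon}\,G(\epsilon,L\epsilon),\qquad
G(\epsilon,s)=-s^2e^{\gamma_E\epsilon}\,\Pi^{s/\epsilon-1}\mu^{2s}\,\frac{\Gamma(1+s)\Gamma(1-2s)}{\Gamma(2-s-\epsilon)}\,M .\tag{10}
$$

The function $G=\sum_kG_k(\epsilon)s^k$ is regular at the origin. For the structures in Table I, Eq. (8) gives $G_0=-\kappa$ and $G_1=-\kappa\,[Q+2\ln(\mu/\bar n\cdot P)]$, with

$$
Q(\epsilon)=\frac{\ln\Pi}{\epsilon}+\gamma_E+\psi(2-\epsilon)+\frac1{1-\epsilon}+\frac{3-2\epsilon}{2-\epsilon}-\frac{\omega^2}{2(1-\epsilon)(2-\epsilon)} .\tag{11}
$$

With $S_n=\sum_{j=1}^n1/j$, the sums over $L$ that multiply $G_0$ and $G_1$ are

$$
\sum_L\frac{\hat b^L}{L^2}=-\sum_n\frac{S_n}{n}\Big(-\frac b\epsilon\Big)^n,\qquad
\sum_L\frac{\hat b^L}{L}=-\sum_n\frac1n\Big(-\frac b\epsilon\Big)^n .
$$

For $j\ge0$ the sum $\sum_LL^j\hat b^L$ is a polynomial in $b/\epsilon$ with leading term $j!\,(b/\epsilon)^{j+1}$. At this order in $1/n_f$ minimal subtraction simply drops the poles. With the QCD current also renormalized at $\mu$, we obtain

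$$
C_i=C_i^{\rm tree}+C_F\sum_{n\ge1}a^n\beta_0^{n-1}c_i^{(n)}+{\cal O}(1/n_f^2),\tag{12}
$$

$$
\begin{aligned}
c_i^{(n)}={}&-(n-1)!\,[s^{n-1}]\left\{\Big(\frac{e^{5/3}\mu^2}{m_b^2}\Big)^{s}\,\frac{\Gamma(1+s)\Gamma(1-2s)}{\Gamma(2-s)}\,M_i(s)\right\}\\
&+\frac{(-1)^n}{n}\left\{[\epsilon^n]\,(\kappa Q)+2\kappa_n\ln\frac{\mu}{\bar n\cdot P}+S_n\kappa_{n+1}\right\}.
\end{aligned}\tag{13}
$$

Square brackets denote a Laurent coefficient. For $i=5,12$ the second line is absent and $C_i^{\rm tree}=0$. Otherwise $C_i^{\rm tree}=1$.

There are three checks. First, $n=1$ reproduces the coefficients of Ref. [1]. Second, at $x=1$ and $\mu=m_b$ Eq. (13) gives

$$
c_{10}^{(2)}=-\tfrac{4691}{432}-\tfrac{109}{12}\zeta_2-\tfrac{13}{6}\zeta_3,\qquad
c_{10}^{(3)}=-\tfrac{10661}{11664}-\tfrac{685}{18}\zeta_2-\tfrac{646}{27}\zeta_3-\tfrac{221}{12}\zeta_4,
$$

which agree with the light flavor terms of the tensor coefficient $C_1^t$ of Fael et al. [4] at $q^2=0$. Third, Eq. (9) implies

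$$
M_4+\Big(1-\frac x2\Big)M_5-M_1=\frac{6(1-s)}{s(2-s)} .\tag{14}
$$

The right side is independent of $x$ and is the function $M$ that describes the ratio of the bare mass to the pole mass. The divergence of the vector current requires this at every loop order.

## IV. Renormalization group evolution

In this section we show that

$$
\Gamma_{\rm cusp}(\varphi)=4C_F\Big[\hat a\,(\varphi\coth\varphi-1)+\hat a^2\,C_A\,\Omega(\varphi)\Big]+{\cal O}(1/n_f^3),\qquad \hat a=\frac{K}{4C_F},\tag{15}
$$

where $\Omega$ is the function that already appears at two loops [15]:

$$
\begin{aligned}
\Omega={}&2+2\zeta_2+2\varphi^2-2\coth\varphi\Big[\zeta_2\varphi+\varphi^2+\tfrac13\varphi^3+{\rm Li}_2(1-e^{-2\varphi})\Big]\\
&+2\coth^2\!\varphi\Big[-\zeta_3+\zeta_2\varphi+\tfrac13\varphi^3+\varphi\,{\rm Li}_2(e^{-2\varphi})+{\rm Li}_3(e^{-2\varphi})\Big].
\end{aligned}
$$

### A. The fixed point

We use the critical point formulation of the $1/n_f$ expansion [16]. For small $\epsilon>0$ the coupling has an infrared fixed point at $t_*=3\epsilon/4+{\cal O}(1/n_f)$. Anomalous dimensions in $\overline{\rm MS}$ have no explicit dependence on $\epsilon$. Since $t_*$ varies with $\epsilon$, it suffices to derive Eq. (15) at the fixed point for generic small $\epsilon$.

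We go to Euclidean space and absorb the coupling into $A_\mu$. At the fixed point the Yang–Mills term is irrelevant, and the gluon action is the conformally invariant quark determinant

$$
S_q[A]=-n_f\,{\rm Tr}\ln\not D .
$$

Consider the Wilson loop $W$ on a closed skew quadrilateral of size $\ell$ with four equal cusp angles. At the fixed point

$$
\ell\,\partial_\ell\ln W=-4\,\Gamma_{\rm cusp},\tag{16}
$$

independently of $\ell$. Minkowski angles are reached by analytic continuation.

### B. A representation of the quark loop

Introduce a half space $X=(x,z)$ with $z>0$. In this section $x$ denotes a position. Let $D=4-2\delta$ with $0\le\delta<\epsilon$, and set $\eta=D-d-1$. Given $A_\mu(x)$, solve $D_M(z^\eta F_{MN})=0$ perturbatively, with boundary value $A_\mu$ at $z=0$ and field strength vanishing at infinity. On this solution define

$$
Y_\delta[A]=\frac{\Sigma}{4}\int d^dx\,dz\,z^{\eta}\,F^a_{MN}F^a_{MN},\qquad
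\tilde Y_\delta[A]=\int d^dx\,dz\,z^{\eta+2}f^{abc}F^a_{MN}F^b_{NP}F^c_{PM}.\tag{17}
$$

Here $\Sigma$ is the area of the unit sphere in $D-d$ dimensions. Thus $\Sigma\,z^\eta dz\,d^dx$ is the $D$-dimensional measure for integrands that depend on the extra coordinates only through their radius $z$. Extensions of this kind are familiar for nonlocal scalar theories [17].

Both functionals are gauge invariant. At $\delta=0$ they are the $F^2$ and $F^3$ actions in $AdS_{d+1}$, and so they are also conformally invariant [18]. We claim that

$$
S_q=\frac1{g^2}\big(Y_0+\xi\,\tilde Y_0\big)+S_4,\qquad S_4={\cal O}(A^4),\tag{18}
$$

for some constants $g^2\propto1/n_f$ and $\xi$ that depend on $d$.

The quadratic terms of $S_q$ and $Y_0$ are both transverse and proportional to $|p|^{d-2}$, which fixes $g^2$. By charge conjugation the cubic term of $S_q$ is proportional to $f^{abc}$. We now use the following result [19]. For generic $d$, the parity even conformal three-point functions of a conserved current with color factor $f^{abc}$ form a two-dimensional space, and the Ward identity fixes one combination in terms of the two-point function. Hence the cubic term of $S_q-Y_0/g^2$ lies in a one-dimensional space.

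The cubic term of $\tilde Y_0$ lies in the same space, and it is nonzero. Indeed, for transverse polarizations with $e_i\cdot e_j=0$ it is proportional to $(e_1\cdot p_2)(e_2\cdot p_3)(e_3\cdot p_1)$ times an integral over three positive Bessel functions. This proves Eq. (18).

The $1/n_f$ expansion needs an analytic regulator. Setting $\mu=1$, we use

$$
S_\delta=\frac{1}{g^2}\big(Y_\delta+\xi\,\tilde Y_\delta\big)+S_4 .\tag{19}
$$

This regulator is gauge invariant, and for $d<4$ there is no marginal gauge invariant counterterm. The only divergences of $\ln W$ are therefore the $\ell$-independent cusp divergences, and Eq. (16) is recovered as $\delta\to0$.

Let

$$
\Delta(X)=\frac{\Gamma(1-\delta)}{4\pi^{2-\delta}\,(x^2+z^2)^{1-\delta}}
$$

be the massless propagator in $D$ dimensions. It satisfies

$$
(\partial_x^2+z^{-\eta}\partial_z\,z^\eta\partial_z)\,\Delta=0,\qquad
-\Sigma\,z^\eta\partial_z\Delta\;\xrightarrow{\ z\to0\ }\;\delta^d(x).\tag{20}
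$$

It follows that the transverse kernel of $Y_\delta$ is the inverse of $\Delta(x,0)$. We choose the covariant gauge fixing term so that the longitudinal kernel is the same. The gluon propagator is then $g^2\delta_{\mu\nu}\Delta(x,0)$. On the contour this is the Feynman gauge propagator of $D$-dimensional Yang–Mills theory, whatever the value of $d$.

### C. The Wilson loop at order $1/n_f^2$

Connected $n$-gluon functions start at order $g^{2n-2}$. By non-abelian exponentiation [20], $\ln W$ through order $g^4$ consists of the propagator with its one-loop correction, the crossed two-gluon exchange, and the tree level three-gluon function. We treat these in turn.

The leading propagator gives $g^2C_FE(\delta)$, where

$$
E(\delta)=-\frac12\oint\!\!\oint dx\cdot dy\;\Delta(x-y,0)=\ell^{2\delta}\,\frac{f(\delta)}{\delta}.\tag{21}
$$

The residue $f(0)$ is proportional to $\varphi\coth\varphi-1$. As usual, perimeter divergences are removed by analytic continuation in $\delta$.

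The one-loop corrections to the propagator are covariant kernels of homogeneity degree $-2+2k\delta$. The tadpole with an $S_4$ vertex has $k=3$, and all other graphs have $k=2$. Any such kernel is a combination of $\delta_{\mu\nu}(x^2)^{-1+k\delta}$ and $\partial_\mu\partial_\nu(x^2)^{k\delta}$. The second structure integrates to zero on a closed contour. Each kernel therefore contributes a contour independent multiple of $E(k\delta)$, and we will not need the multiple.

The crossed exchange involves only the leading propagator, so it is the same as in $D$-dimensional Yang–Mills theory.

For the three-gluon function, let $x_i=x(\sigma_i)$ be three points on the contour. The propagator from $x_i$ supplies the boundary value $\dot x_i^\mu\Delta(x-x_i,0)$. Its extension into the half space is

$$
{\cal A}_i=\hat{\cal A}_i-\frac{d\Theta_i}{d\sigma_i},\qquad
\hat{\cal A}_i=\big(\dot x_i^\mu\,\Delta(X-x_i),\,0\big),\qquad
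\Theta_i=\big(0,\ \partial_x^{-2}\partial_z\Delta(X-x_i)\big),\tag{22}
$$

where the second entry is the $z$ component. To verify this, note that the $z$ component of the linearized field equation is $\partial_x^2{\cal A}_z=\partial_z\partial_\mu{\cal A}_\mu$, which holds by construction. The $\mu$ components then follow from Eq. (20).

The cubic term of an on-shell action is the cubic vertex evaluated on linearized solutions. Denote the vertices in Eq. (17), with $f^{abc}$ removed, by $V$ and $\tilde V$. They are totally antisymmetric trilinear forms. With ${\cal V}=V+\xi\tilde V$, the contribution to $\ln W$ is proportional to

$$
g^4C_FC_A\oint d\sigma_1\,d\sigma_2\,d\sigma_3\;\varepsilon(\sigma_1,\sigma_2,\sigma_3)\;{\cal V}[{\cal A}_1,{\cal A}_2,{\cal A}_3],\tag{23}
$$

where $\varepsilon=\pm1$ is the cyclic orientation of the three points. Trilinearity gives

$$
\begin{aligned}
{\cal V}[{\cal A}_1,{\cal A}_2,{\cal A}_3]={}&V[\hat{\cal A}_1,\hat{\cal A}_2,\hat{\cal A}_3]+\xi\,\tilde V[\hat{\cal A}_1,\hat{\cal A}_2,\hat{\cal A}_3]\\
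&-\partial_{\sigma_1}{\cal V}[\Theta_1,{\cal A}_2,{\cal A}_3]-\partial_{\sigma_2}{\cal V}[\hat{\cal A}_1,\Theta_2,{\cal A}_3]-\partial_{\sigma_3}{\cal V}[\hat{\cal A}_1,\hat{\cal A}_2,\Theta_3].
\end{aligned}\tag{24}
$$

In the first term the fields have no $z$ component and the measure is the $D$-dimensional one. This term is exactly the three-gluon graph of $D$-dimensional Yang–Mills theory in Feynman gauge.

The second term contains ${\rm tr}(\hat F_1\hat F_2\hat F_3)$, with the trace over spacetime indices and

$$
\hat F_i\propto(X-x_i)\wedge\dot x_i .
$$

Suppose $x_1$ and $x_2$ lie on the same side of the quadrilateral. Then $x_1-x_2$ is parallel to $\dot x_1=\dot x_2$, so $\hat F_1\propto\hat F_2$ at every $X$. The trace is antisymmetric in its three arguments, so it vanishes. (A related vanishing of the ordinary three-gluon vertex in a special gauge was found in Ref. [21].)

The second term therefore requires three different sides, and at most two of the points can meet, at a corner. The $X$ integral near that corner behaves as $\int d|X|\,|X|^5|X|^{-6}$, which gives at most a logarithm of their separation. This is integrable along the contour. The whole term is thus $\ell^{4\delta}$ times a finite number, and it drops out of Eq. (16) as $\delta\to0$.

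The last three terms are total derivatives. Integrating the first of them over $\sigma_1$ leaves only the jumps of $\varepsilon$, which set $x_1=x_2$ or $x_1=x_3$. Appendix A shows that these limits exist for small $\delta>0$. The result is bilinear in $\dot x_2$ and $\dot x_3$, covariant, and homogeneous of degree $-2+4\delta$ in $x_2-x_3$. It is therefore another two-point kernel and gives a multiple of $E(2\delta)$. The other two terms work in the same way.

Omitting the finite $\tilde V$ term, we have shown that

$$
\frac{\ln W}{C_F}=g^2E(\delta)+g^4\Big[C_A\,\ell^{4\delta}\,\frac{j(\delta)}{\delta^2}+\sum_{k=2,3}r_k(\delta)\,E(k\delta)\Big]+{\cal O}(g^6).\tag{25}
$$

Here $j$ comes from the crossed and three-gluon graphs of $D$-dimensional Yang–Mills theory. The functions $f$ and $j$ depend on the angle but not on $d$. The coefficients $r_k=\rho_k/\delta+\rho_k'+{\cal O}(\delta)$ depend on $d$ but not on the angle.

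### D. The anomalous dimension

Apply $\ell\,\partial_\ell$ to Eq. (25) and let $\delta\to0$. By Eq. (16) the coefficient of $\ln\ell$ must vanish, which gives

$$
f(0)\sum_kk^2\rho_k=-4C_A\,j(0).
$$

The same combination $\sum_kk^2\rho_k$ multiplies $f'(0)$ in the finite part. Eliminating it leaves

$$
-\frac{4\Gamma_{\rm cusp}}{C_F}=2f(0)\Big[g^2+g^4\sum_kk\rho_k'\Big]+4g^4C_A\Big[j'(0)-\frac{2j(0)f'(0)}{f(0)}\Big]+{\cal O}(g^6).\tag{26}
$$

This has the form of Eq. (15), with an angle independent coupling $\hat a$ and a function $\Omega$ that does not depend on $d$.

Since $\Omega$ is independent of $d$, it can be read off at order $\epsilon^2$. Only the one-loop and two-loop anomalous dimensions contribute there, so $\Omega$ is the two-loop function up to a multiple of $\varphi\coth\varphi-1$. That multiple can be absorbed into $\hat a$. The form of $\Omega$ given above has no term linear in $\varphi$ at large angle, so Eq. (2) identifies $\hat a$ with $K/4C_F$. This completes the derivation of Eq. (15).

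Using $\Omega(\infty)=2(1-\zeta_3)$ in Eq. (2), we find

$$
\gamma^Q=-\frac K2+(1-\zeta_3)\,\frac{C_A}{4C_F}\,K^2+{\cal O}(1/n_f^3).\tag{27}
$$

In the second term Eq. (3) is sufficient. The anomalous dimension of the heavy to light currents is therefore

$$
\gamma=-K\Big[\ln\frac{\mu}{\bar n\cdot P}+\frac12\Big]+\gamma^q+4(1-\zeta_3)\,C_FC_A\,a^2\,\kappa^2(4t/3)+{\cal O}(1/n_f^3),\tag{28}
$$

where

$$
\kappa^2(4t/3)=1-\tfrac{40}{9}\,t+\tfrac{304}{81}\,t^2+\tfrac{256}{243}(1+9\zeta_3)\,t^3+\tfrac{256}{729}(5-120\zeta_3+54\zeta_4)\,t^4+\dots\tag{29}
$$

The term linear in $t$ reproduces the three-loop result [6,7]. The $t^2$ term agrees with the four-loop calculation of Ref. [8] at all angles; in an expansion in $\alpha_s/\pi$ it appears there as $19/81$. The five-loop and higher terms are new. Appendix B extends the argument to the other five-loop terms that are linear in $C_A$ and contain no quartic Casimir.

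The derivation also shows where the conjecture can fail. At order $g^6$ the vertex $S_4$ connects four points of the contour, and conformal symmetry does not fix it. This accords with the four-loop violations, which occur in the $C_A^2n_f$ and quartic Casimir terms [11].

## V. Applications

### A. Inclusive decays

The magnetic dipole contribution to $B\to X_s\gamma$ near the endpoint is governed by $C_9$ at $x=1$. At $\mu=m_b$ and $n=4$, the two lines of Eq. (13) are

$$
-\tfrac{359347}{3888}-\tfrac{10265}{54}\zeta_2-\tfrac{413}{3}\zeta_3-279\zeta_4-24\zeta_2\zeta_3-36\zeta_5
$$

and

$$
-\tfrac{4573}{3456}+\tfrac18\zeta_2-\tfrac{95}{36}\zeta_3+\tfrac{73}{24}\zeta_4-\tfrac34\zeta_2\zeta_3+\tfrac{53}{40}\zeta_5 .
$$

Their sum determines the $n_f^3$ term of the four-loop coefficient:

$$
c_9^{(4)}=-\tfrac{2915933}{31104}-\tfrac{41033}{216}\zeta_2-\tfrac{5051}{36}\zeta_3-\tfrac{6623}{24}\zeta_4-\tfrac{99}{4}\zeta_2\zeta_3-\tfrac{1387}{40}\zeta_5 .\tag{30}
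$$

Numerically $c_9^{(n)}=-6.82,\ -35.7,\ -156,\ -958$ for $n=1,\dots,4$. The corresponding terms for $B\to X_u\ell\bar\nu$ follow from $M_{3,4,5}$ at general $x$. The heavy quark term in Eq. (27) enters the Sudakov exponent of each decay and cancels in the ratio of their moments.

### B. Exclusive decays

The soft contributions to the form factors satisfy [1]

$$
\frac{T_1}{V}=\frac{C_9}{C_3},\qquad
\frac{f_T}{f_+}=\frac{C_{11}}{C_4+\frac x2C_5},\qquad
\frac{f_0}{xf_+}=\frac{C_4+(1-\frac x2)C_5}{C_4+\frac x2C_5}.
$$

Eq. (13) gives these ratios at every loop order to first order in $1/n_f$. The large order behavior of the coefficients is controlled by the pole of $\Gamma(1-2s)$ at $s=1/2$. At that point $xI=2$ and $\Psi=0$, so

$$
M_{1,3,10,11}=\frac8x-3,\qquad M_{4,9}=\frac8x+1,\qquad M_5=0 .
$$

The right side of Eq. (14) equals 4 there. In terms of the ambiguity $\delta m_b$ of the pole mass we thus have $\delta C_i=-\frac14M_i\,\delta m_b/m_b$, and

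$$
\delta\Big(\frac{T_1}{V}\Big)=-\frac{\delta m_b}{m_b},\qquad
\delta\Big(\frac{f_T}{f_+}\Big)=\frac{\delta m_b}{m_b},\qquad
\delta\Big(\frac{f_0}{xf_+}\Big)=0 .\tag{31}
$$

To this order the combinations $m_bC_9/C_3$ and $C_{11}/[m_b(C_4+\frac x2C_5)]$ are free of the leading renormalon at every recoil energy.

## VI. Conclusions

We have extended the matching and running of the heavy to light currents to all loop orders in the $1/n_f$ expansion. Eq. (13) gives every Wilson coefficient at first order. Eq. (28) reduces the anomalous dimension through second order to the massless quantities $K$ and $\gamma^q$ and one explicit function. It follows from Eq. (15), which holds at all cusp angles and explains why the conjecture of Ref. [6] works for the non-abelian color structures in which it has been confirmed.

These results go beyond the known three-loop matching and four-loop running, but only for the leading powers of $n_f$. We have not obtained the complete four-loop matching or the complete five-loop anomalous dimension. In particular, we have not computed the second order terms of $K$ and $\gamma^q$ beyond four loops. Once these are known, Eq. (28) gives the heavy to light running with no further calculation involving a massive quark.

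## Appendix A: Convergence of the total derivative terms

Take $0<\delta<\epsilon$ with $\epsilon$ small, so that $-1<\eta<0$. By Eq. (20), $\Theta_i$ behaves as $z^{-\eta}|x-x_i|^{2-d}$ near $z=0$. Away from the sources all fields and field strengths are therefore bounded at the boundary, and the weight $z^\eta$ is integrable.

In terms of the distance $R$ from the source, $\Theta\sim R^{-1+2\delta}$ and ${\cal A},\hat{\cal A}\sim R^{-2+2\delta}$. The measure scales as $R^{3-2\delta}dR$. The vertex $V$ has one derivative, while $\tilde V$ has one derivative on each field and a factor $z^2$.

At large $R$ both $V[\Theta,{\cal A},{\cal A}]$ and $\tilde V[\Theta,{\cal A},{\cal A}]$ behave as $\int dR\,R^{-3+4\delta}$ and converge. When the source of $\Theta$ coincides with another source, the integral near that point is at worst $\int dR\,R^{-1+2\delta}$ for $V$ and $\int dR\,R^{2\delta}$ for $\tilde V$. The coincidence limit thus exists and has at most a simple pole in $\delta$. Since $\Theta_i$ does not depend on $\dot x_i$, it is continuous at the corners, which produce no boundary terms.

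The propagator corrections also have at most a simple pole. They contain a single loop integration, with vertices that are finite for generic $d$ and whose large momentum expansions are free of logarithms. This justifies the form of $r_k$ used in Eq. (25).

## Appendix B: Further terms linear in $C_A$

Section IV used only two properties of $S_q$. It is large, and it generates the current correlators of a conformal theory that is invariant under parity and charge conjugation. We can exploit this to include gluon exchange inside the quark loops.

Take the gauge group $H^M$ with a common coupling. Put the quarks in the product of $M$ copies of one representation, and let the Wilson line be charged only under the first factor, with Casimir $C_R$. Then $C_F\propto M$, while $C_A$ and $C_R$ are fixed. Perturbative coefficients are polynomials in $T_Fn_f$, so we may treat it as a free parameter. Let $M\to\infty$ at fixed $t$ and $c=aC_F$.

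Now integrate out the quarks and the gluons of the other $M-1$ factors at their fixed point. The result generates the correlators of conserved flavor currents in a critical gauge theory. Correlators of gauge invariant operators in such a theory are conformal to all orders in perturbation theory [22].

This functional is of order $M$. A connected graph with $N_q$ quark loops carries a factor $M^{N_q}$. Its gluons fall into sets that belong to the same factor of $H^M$, and each set gives one power of $M$ from the choice of factor. A set that touches $N'$ quark loops must touch each of them at least twice, since the generators are traceless. It therefore costs at least $a^{N'}\sim M^{-N'}$. Connectedness implies $\sum(N'-1)\ge N_q-1$, which proves the claim.

Section IV then applies with an error ${\cal O}(1/M^3)$. It covers the terms $aC_R\,c^kt^l$ and $a^2C_RC_A\,c^kt^l$. Through five loops the only other color structure that survives is $C_Rn_f^2\,d_F^{abcd}d_F^{abcd}/N_A$. This is a propagator correction with the one-loop angular dependence [10], so it cancels in $\gamma^Q+K/2$.

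Setting $C_R=C_F$, the terms of $\gamma^Q+K/2$ through five loops that are linear in $C_A$ and free of quartic Casimirs are $4(1-\zeta_3)C_FC_A\hat a^2$. Only the abelian part of $K$ is needed [5]:

$$
\begin{aligned}
\frac{\hat a}{a}={}&\kappa(4t/3)+\big(16\zeta_3-\tfrac{55}{3}\big)ct+\big(\tfrac{286}{9}+\tfrac{296}{3}\zeta_3-160\zeta_5\big)c^2t\\
&+\big(\tfrac{2392}{81}-\tfrac{640}{9}\zeta_3+32\zeta_4\big)ct^2+\dots
\end{aligned}
$$

Squaring this adds the following terms to Eq. (29):

$$
\big(32\zeta_3-\tfrac{110}{3}\big)ct+\big(\tfrac{572}{9}+\tfrac{592}{3}\zeta_3-320\zeta_5\big)c^2t+\big(\tfrac{11384}{81}-\tfrac{640}{3}\zeta_3+64\zeta_4\big)ct^2 .
$$

The first agrees with the four-loop result of Ref. [8]. The other two are new five-loop terms.
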